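\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Exponent Bounds for Skew Hadamard Difference Sets]
{New Exponent Bounds for Skew Hadamard Difference Sets Using Gauss Sums and Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of order $p^m$, exponent $p^s\geq p^2$ and rank $\rho$ containing a skew Hadamard difference set. Chen, Xiang and Sehgal proved that $m\geq 4s-1$. We prove that $m\geq 4s-2+2(\rho-s)/p^3$. For the groups $C_{p^s}^{\,r}\times C_p^{\,k}$ we replace the constant $4$ by a larger constant depending only on $p$. We do not settle the conjecture that $G$ must be elementary abelian.
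\end{abstract}

\maketitle

\section{Introduction}

A {\it skew Hadamard difference set} in an abelian group $G$ of order $v$ is a subset $D$ with the following two properties:

(1) $G$ is the disjoint union of $D$, $-D$ and $\{0\}$.

(2) Each nonzero element of $G$ is a difference of two elements of $D$ in exactly $(v-3)/4$ ways.

For instance, $\{1,2,4\}$ is such a set in the integers modulo $7$. More generally, Paley \cite{paley} showed that the nonzero squares of $\F_q$ form one whenever $q\equiv 3\pmod 4$. When $q\equiv 1\pmod 4$ the squares form a {\it Paley type partial difference set}, that is, a set $D=-D$ with $0\notin D$ whose Cayley graph is strongly regular with parameters $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$. In this paper a {\it Paley type set} is a set of either kind in an abelian group of non-square order. The following facts are classical; see \cite{johnsen, cm} for the first kind and \cite{ma} for the second.

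\begin{theorem}\label{basic}
Let $D$ be a Paley type set in $G$. Then $|G|=p^m$ with $p$ an odd prime and $m$ odd, and every nontrivial character $\psi$ of $G$ satisfies
$$2\psi(D)+1=\pm p^{\frac{m-1}{2}}\sqrt{p^*},\qquad p^*=(-1)^{\frac{p-1}{2}}p.$$
\end{theorem}

Many skew Hadamard difference sets other than Paley's are now known; see for example \cite{dy, muz, fx}. All the abelian examples lie in elementary abelian groups, and the following conjecture is about sixty years old. It appears as Problem 14 in the recent survey \cite{eklo}.

\begin{conjecture}\label{conj}
An abelian group containing a skew Hadamard difference set is elementary abelian.
\end{conjecture}

In groups of square order the corresponding statement for partial difference sets is false, by work of Davis \cite{davis} and of Leung and Ma \cite{lm}. Progress on Conjecture~\ref{conj} has taken the form of exponent bounds. Let $G$ have order $p^m$ and exponent $p^s$ with $s\geq 2$. After the first bound of Johnsen \cite{johnsen}, Camion and Mann \cite{cm} showed that the largest cyclic factor of $G$ occurs at least twice. In 1994 Chen, Xiang and Sehgal \cite{cxs} proved
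\begin{equation}\label{cxs}
m\geq 4s-1.
\end{equation}
Salazar-Lazaro \cite{sl} gave a treatment of these bounds covering both kinds of Paley type sets, and found further necessary conditions for certain groups of exponent $p^2$. Garcia \cite{garcia} recently obtained restrictions on nonabelian groups. To our knowledge, (\ref{cxs}) is the best exponent bound in the literature.

We do not prove Conjecture~\ref{conj}, but we improve (\ref{cxs}) for groups of large rank. If $G$ has rank $\rho$ and contains a Paley type set, we show that
$$m\geq 4s-2+\frac{2(\rho-s)}{p^3}.$$
So for fixed $p$ and $\delta>0$, the groups with $\rho\geq(1+\delta)s$ satisfy a bound which saves a power of $|G|$ over (\ref{cxs}). Write $C_n$ for the cyclic group of order $n$. For all the groups $C_{p^s}^{\,r}\times C_p^{\,k}$ we obtain
$$m\geq \Big(4+\frac{2}{p^4}\Big)s-2,$$
and for $C_{3^s}^{\,2}\times C_3^{\,k}$ we obtain $m\geq \frac{9}{2}s-1$.

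The proof of (\ref{cxs}) can be phrased as a study of $D$ on one subgroup $Z\cong C_p^2$. We study $D$ on all cosets of $Z$ consisting of elements of order dividing $p$. Modulo polynomials of degree at most $p-1$, the restriction of $D$ to such a coset depends polynomially on the coset, with degree controlled by $m-4s$. Any other coset that agrees with $Z$ in this sense turns out to be very rigid. An argument of Chevalley--Warning type modulo $p^2$ then gives the bound.

\section{Gauss sums and polynomial functions}

Let $p$ be an odd prime. We view algebraic numbers inside an algebraic closure $\overline{\Q}_p$ of the $p$-adic field, with valuation $v_p$ normalized by $v_p(p)=1$. The symbol $\Z_p$ always denotes the $p$-adic integers. Let $\omega$ be a primitive $p$-th root of unity, so that $v_p(\omega-1)=\frac{1}{p-1}$. Let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$. The quadratic Gauss sum $g=\sum_{t\in\F_p}\eta(t)\omega^t$ satisfies $g^2=p^*$. We will also use the identity
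\begin{equation}\label{jacobi}
\sum_{c\in\F_p}\eta(c)\eta(c-d)=\begin{cases}p-1,& d=0,\\ -1,& d\neq 0.\end{cases}
\end{equation}

Let $V$ be a vector space of dimension $k$ over $\F_p$. After a choice of coordinates, each function $V\to\F_p$ is given by a unique polynomial of degree at most $p-1$ in each variable. The total degree of this polynomial is the {\it degree} of the function. The degree of a function with values in $\Z$ or $\Z_p$ means the degree of its reduction modulo $p$. For $y\in V$ put $(\Delta_yu)(x)=u(x+y)-u(x)$. We first list some standard facts; see \cite[Chapter 6]{ln} for (2) and (3).

\begin{proposition}\label{poly}
(1) A function $u:V\to\F_p$ has degree less than $t$ if and only if $\Delta_{y_1}\cdots\Delta_{y_t}u=0$ for all $y_1,\dots,y_t\in V$.

(2) If $u:V\to\F_p$ has degree less than $k(p-1)$, then $\sum_{x\in V}u(x)=0$.

(3) (Chevalley--Warning) If $0$ is the only common zero of some polynomials on $V$, then the sum of their degrees is at least $k$.
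\end{proposition}

The next result is the case of a prime field and of planes in the local characterization of polynomials of Kaufman and Ron.

\begin{theorem}{\em (\cite{kr})}\label{kr}
Let $k\geq 2$ and $p-1\leq d\leq 2p-3$. A function $V\to\F_p$ has degree at most $d$ if its restriction to every affine plane has degree at most $d$.
\end{theorem}

Every function $u:V\to\overline{\Q}_p$ has a unique expansion $u=\sum_\alpha u_\alpha\alpha$ in the additive characters $\alpha$ of $V$. We define its {\it height} by
$$h(u)=-\min_\alpha v_p(u_\alpha).$$
Restricting $u$ to a subspace does not increase its height. Part (4) of the following lemma rests on Stickelberger's congruence for Gauss sums, used in the manner of Ax \cite{ax}.

\begin{lemma}\label{height}
(1) $h(u+u')\leq\max\{h(u),h(u')\}$ and $h(uu')\leq h(u)+h(u')$.

(2) $h(u)\leq d$ if and only if $v_p\big(\sum_x u(x)\alpha(x)\big)\geq k-d$ for every $\alpha$.

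(3) All values of $\Delta_{y_1}\cdots\Delta_{y_t}u$ have valuation at least $\frac{t}{p-1}-h(u)$. In particular, a $\Z_p$-valued function of height at most $d\geq 0$ has degree at most $(p-1)d$.

(4) A function $V\to\F_p$ of degree at most $n$ is the reduction of a $\Z_p$-valued function of height at most $\frac{n}{p-1}$.
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition and Fourier inversion. The operator $\Delta_y$ multiplies $u_\alpha$ by $\alpha(y)-1$, which has valuation at least $\frac1{p-1}$. With Proposition~\ref{poly}(1), this gives (3).

For (4), let $T:\F_p\to\Z_p$ be the Teichm\"uller lift, with $T(0)=0$. By (1) it is enough to prove that $h(T^e)\leq\frac{e}{p-1}$ for $1\leq e\leq p-1$. For $a\in\F_p$ we have
$$\sum_{x=0}^{p-1}T(x)^e\omega^{ax}=\sum_{i=0}^{p-1}(\omega^a-1)^i\sum_{x=0}^{p-1}T(x)^e\binom{x}{i}.$$
The inner sum is divisible by $p$ when $e+i<p-1$. So this Gauss sum has valuation at least $1-\frac{e}{p-1}$, and (2) applies.
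\end{proof}

We close this section with a rigidity lemma for sign functions on $Z=\F_p^2$. Let $\ell_0,\dots,\ell_p$ be pairwise independent linear forms on $Z$. Two distinct points lie on exactly one line, so every integer-valued function $\phi$ on $Z$ satisfies
\begin{equation}\label{lines}
\sum_{i=0}^p\sum_{c\in\F_p}\Big(\sum_{\ell_i(z)=c}\phi(z)\Big)^2=p\sum_z\phi(z)^2+\Big(\sum_z\phi(z)\Big)^2.
\end{equation}

\begin{lemma}\label{rigid}
Let $\phi_0:Z\to\{0,\pm1\}$ vanish only at $0$ and satisfy $\phi_0(tz)=\eta(t)\phi_0(z)$ for all $t\in\F_p^*$. Then there is a nonzero linear form $\ell$ on $Z$ with the following property. If $\phi:Z\to\{\pm1\}$ and $\phi-\phi_0$ has degree at most $p-1$, then
$$\sum_{z\in Z}\big(\phi(z)-\phi_0(z)\big)\eta(\ell(z))=-p(p-1).$$
\end{lemma}

\begin{proof}
The sum of $\phi_0$ over the line $\ell_i=c$ equals $\sigma_i\eta(c)$ for an odd integer $\sigma_i$. Multiplying $\ell_i$ by a nonsquare if necessary, we assume $\sigma_i>0$. By (\ref{lines}),
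\begin{equation}\label{sigmas}
\sum_{i=0}^p\sigma_i^2=p(p+1).
\end{equation}
Hence some $\sigma_i$ is at least $3$. We number the forms so that $\sigma_0\geq3$, and take $\ell=\ell_0$.

Let $\phi$ be as in the statement. Put $N=\sum_z\phi(z)$, and let $a_{i,c}$ be the sum of $\phi$ over the line $\ell_i=c$. All these numbers are odd. A polynomial of degree at most $p-1$ has the same sum in $\F_p$ over any two parallel lines. So there are integers $\kappa_i$ and $w_{i,c}$ with
$$a_{i,c}=\sigma_i\eta(c)+\kappa_i+pw_{i,c}.$$
In particular $p\mid N$, and therefore $N^2\geq p^2$. For $d\in\F_p$ define
$$L_{i,d}=\sigma_i+\sum_{c}a_{i,c}\,\eta(c-d).$$
This integer is odd. By (\ref{jacobi}) we have $L_{i,d}=p\,\varepsilon_{i,d}$, where $\varepsilon_{i,d}$ is an odd integer and
\begin{equation}\label{eps}
\varepsilon_{i,d}=\sum_c w_{i,c}\,\eta(c-d)\qquad(d\neq0).
\end{equation}
Using (\ref{jacobi}) again, we get
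$$\sum_d\varepsilon_{i,d}=\sigma_i,\qquad \sum_dL_{i,d}^2=p\sigma_i^2+p\sum_ca_{i,c}^2-N^2.$$
We sum the second equation over $i$. By (\ref{lines}) and (\ref{sigmas}),
\begin{eqnarray*}
p^2\sum_{i,d}\varepsilon_{i,d}^2&=&p^2(p+1)+p(p^3+N^2)-(p+1)N^2\\
&=&p^4+p^3+p^2-N^2\ \leq\ p^3(p+1).
\end{eqnarray*}
There are $p(p+1)$ odd integers $\varepsilon_{i,d}$, so all of them equal $\pm1$.

Now take $i=0$. By (\ref{eps}) and Euler's criterion, there is a polynomial $R\in\F_p[X]$ of degree at most $\frac{p-1}{2}$ with $\varepsilon_{0,d}\equiv R(d)\pmod p$ for all $d\neq0$. If $R$ were not constant, it would take each of the values $\pm1$ at most $\frac{p-1}2$ times. It would then take each of them exactly that often on $\F_p^*$, and we would get $\sigma_0=\varepsilon_{0,0}=\pm1$, a contradiction. So the $\varepsilon_{0,d}$ with $d\neq 0$ are all equal. Since $\sigma_0\geq 3$ they equal $1$, and $\sigma_0=p-1+\varepsilon_{0,0}$. The sum in the statement is
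$$(L_{0,0}-\sigma_0)-(p-1)\sigma_0=p(\varepsilon_{0,0}-\sigma_0)=-p(p-1).$$
This completes the proof.
\end{proof}

\section{Paley type sets and cosets of the socle}

Throughout this section $D$ is a Paley type set in
$$G=C_{p^{e_1}}\times\cdots\times C_{p^{e_\rho}},\qquad s=e_1\geq e_2\geq\cdots\geq e_\rho\geq1,\qquad s\geq2.$$
We write $|G|=p^m$ and
$$j=m-4s,$$
so that $j$ is odd. For a subgroup $Y$ of $G$, its {\it socle} is $Y[p]=\{y\in Y\mid py=0\}$.

Define $f$ on $G$ by $f(0)=0$, $f=1$ on $D$, and $f=-1$ elsewhere. Put $\hat f(\psi)=\sum_xf(x)\psi(x)$. Then $\hat f$ vanishes at the trivial character, and by Theorem~\ref{basic} it equals $\pm p^{(m-1)/2}g$ at all other characters. Let $a$ be an integer prime to $p$. The Galois automorphism raising $p$-power roots of unity to their $a$-th powers multiplies $g$ by $\eta(a)$. Thus $\hat f(\psi^a)=\eta(a)\hat f(\psi)$, and Fourier inversion gives the well-known multiplier relation
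\begin{equation}\label{mult}
f(ax)=\eta(a)f(x),\qquad x\in G.
\end{equation}

Our first lemma passes from a subgroup to its socle. Arguments like the one for part (3) underlie the known proofs of (\ref{cxs}); see \cite{cxs, sl}.

\begin{lemma}\label{socle}
Let $Y$ be a subgroup of $G$ of order $p^n$, and let $\chi$ be a character of $Y$. For $x\in G[p]$ put
$$u(x)=\sum_{y\in Y}f(x+y)\chi(y),\qquad u'(x)=\sum_{y\in Y[p]}f(x+y)\chi(y).$$
Then the following hold.

(1) $h(u)\leq\frac m2-n$.

(2) $v_p(u(x)-u'(x))\geq1$ for all $x\in G[p]$.

(3) $v_p(u(0)-u'(0))\geq\frac32$.

(4) If $n\geq\frac{m+3}{2}$ and $Y$ has rank $r\geq2$, then the restriction of $f$ to $Y[p]$ has degree at most $(p-1)(r-\frac32)$.
\end{lemma}

\begin{proof}
By Fourier inversion,
\begin{equation}\label{inv}
u(x)=p^{n-m}\sum_{\psi|_Y=\chi}\hat f(\psi)\psi(-x),
\end{equation}
where $\psi$ runs over characters of $G$. This gives (1).

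Let $y\in Y$ have order $p^b$ with $b\geq2$. The multiples $ay$ with $a\equiv1\pmod{p^{b-1}}$ form the coset $y+\langle p^{b-1}y\rangle$, and these cosets partition $Y\setminus Y[p]$. For such $a$ we have $ax=x$, so $f(x+ay)=f(x+y)$ by (\ref{mult}). The sum of $\chi$ over the coset is $0$ or $p\chi(y)$. This proves (2).

The generators of $\langle y\rangle$ contribute $f(y)\sum_a\eta(a)\chi(y)^a$ to $u(0)$, where $a$ runs over the units modulo $p^b$. This is $\pm p^{b-1}g$ if $\chi(y)$ has order $p$, and $0$ otherwise. This proves (3).

Under the hypothesis of (4), parts (1) and (3) give $v_p(u'(0))\geq\frac32$. Every character of $Y[p]$ extends to $Y$. So $f$ has height at most $r-\frac32$ on $Y[p]$, and (4) follows from Lemma~\ref{height}(3).
\end{proof}

Parts (1) and (2) of the next proposition are the results of \cite{cm} and \cite{cxs}. We include the short proofs for completeness.

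\begin{proposition}\label{inv4}
(1) $\rho\geq2$ and $e_2=s$.

(2) $j\geq-1$.

(3) If $\rho\geq4$, then $m\geq2(e_2+e_3+e_4)-1$.
\end{proposition}

\begin{proof}
Suppose that (1) fails. Then $P=p^{s-1}G$ has order $p$, and the kernel $B$ of multiplication by $p^{s-1}$ has index $p$. By (\ref{mult}), $f$ is constant on each coset of $P$ outside $B$. So for the $p^m-p^{m-1}$ characters $\psi$ that are nontrivial on $P$, only $B$ contributes to $\hat f(\psi)$. Parseval's identity for the function equal to $f$ on $B$ and to $0$ elsewhere gives $(p^m-p^{m-1})p^m\leq p^m\cdot p^{m-1}$, which is false.

If $j\leq-3$, apply Lemma~\ref{socle}(4) with $Y\cong C_{p^s}^2$. Then $f^2$ has degree at most $p-1$ on $Y[p]$, so its sum over $Y[p]$ is divisible by $p$. This sum is $p^2-1$, a contradiction.

Suppose that (3) fails, so that $e_2+e_3+e_4\geq\frac{m+3}{2}$. Let $A$ be the product of the first four cyclic factors, and let $\Pi$ be a $3$-dimensional subspace of $A[p]$. Choose a character of $A[p]$ with kernel $\Pi$, extend it to $A$, and let $Y$ be the kernel of the extension. Then $Y[p]=\Pi$, and $Y$ has index at most $p^{e_1}$ in $A$. By Lemma~\ref{socle}(4), $f$ has degree at most $\frac32(p-1)$ on $\Pi$. Every affine plane of $A[p]$ lies in such a subspace, so by Theorem~\ref{kr} the same degree bound holds on $A[p]$. Hence $p$ divides $\sum_{z\in A[p]}f(z)^2=p^4-1$, a contradiction.
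\end{proof}

Now let $A\cong C_{p^s}^{\,n}$ be a subgroup of $G$ with $n\geq2$, and fix coordinates on $Z=A[p]$. For $x\in G[p]$ define
$$\phi_x(z)=f(x+z),\qquad z\in Z.$$
We also put
$$t=\frac{(p-1)(j+2)}{2},$$
which is a positive integer. The important feature of the next lemma is that its bound depends on $m$ and $s$ only through $j$.

\begin{lemma}\label{low}
Let $M$ be a monomial of degree at least $p$ in the coordinates on $Z$. The coefficient of $M$ in the polynomial representing $\phi_x$ modulo $p$ has degree at most $t-1$ as a function of $x\in G[p]$.
\end{lemma}

\begin{proof}
Fix $x,y_1,\dots,y_t\in G[p]$, and put
$$\theta(z)=(\Delta_{y_1}\cdots\Delta_{y_t}f)(x+z),\qquad z\in Z.$$
By Proposition~\ref{poly}(1), it suffices to show that $\theta$ has degree at most $p-1$.

Every affine plane of $Z$ has the form $z_0+Y[p]$ with $Y\cong C_{p^s}^2$ a subgroup of $A$. Let $\chi$ be a character of $Y$, and let $u,u'$ be as in Lemma~\ref{socle}. Then $h(u)\leq\frac j2$ and
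$$\sum_{z\in Y[p]}\theta(z_0+z)\chi(z)=(\Delta_{y_1}\cdots\Delta_{y_t}u')(x+z_0).$$
Since $\frac{t}{p-1}-\frac j2=1$, Lemmas~\ref{height}(3) and~\ref{socle}(2) show that the right side has valuation at least $1$. So $\theta$ has height at most $1$ on the plane, and therefore degree at most $p-1$ there. Theorem~\ref{kr} finishes the proof.
\end{proof}

\begin{lemma}\label{lambda}
Let $n=2$, and let $\ell$ be a nonzero linear form on $Z$. The function
$$\lambda_\ell(x)=\sum_{z\in Z}\phi_x(z)\eta(\ell(z)),\qquad x\in G[p],$$
has height at most $s+\frac{j-1}{2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial character of $Z$, and consider (\ref{inv}) with $Y=Z$. Since $Z\subseteq p^{s-1}G$, each character $\psi$ in that sum has order $p^s$. So the maps $\psi\mapsto\psi^a$ with $a\equiv1\pmod p$ have orbits of size $p^{s-1}$. Both $\hat f(\psi)$ and the restriction of $\psi$ to $G[p]$ are constant on an orbit. Hence $x\mapsto\sum_z\phi_x(z)\chi(z)$ has height at most
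$$\frac m2-2-(s-1)=s+\frac j2-1.$$
Finally, $\eta(\ell(z))=g^{-1}\sum_{c\neq0}\eta(c)\omega^{c\ell(z)}$ and $v_p(g)=\frac12$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
With the above notation,
\begin{equation}\label{precise}
\rho\leq s+\frac{j+5}{2}+p(p-1)(t-1).
\end{equation}
In particular,
$$m\geq4s-2+\frac{2(\rho-s)}{p^3}.$$
\end{theorem}

\begin{proof}
By Proposition~\ref{inv4}(1) we may take $A\cong C_{p^s}^2$. Let $V$ be a complement of $Z$ in $G[p]$, so that $\dim V=\rho-2$. For $0\neq x\in V$ the function $\phi_x$ takes only the values $\pm1$. By (\ref{mult}), $\phi_0$ satisfies the hypothesis of Lemma~\ref{rigid}. Let $\ell$ be the form given by that lemma, and put
$$W=\{x\in V\mid \phi_x-\phi_0\text{ has degree at most }p-1\}.$$

There are $\binom p2$ monomials $M$ in two variables that have degree at least $p$ and degree at most $p-1$ in each variable. Let $Q_M(x)\in\F_p$ be the coefficient of $M$ in $\phi_x-\phi_0$. The indicator function of $W$ is $\prod_M(1-Q_M^{p-1})$. By Lemmas~\ref{low} and~\ref{height}(4), it is the reduction of a function $\mu:V\to\Z_p$ with
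$$h(\mu)\leq\binom p2(t-1).$$

Next put $\nu(x)=\lambda_\ell(x)-\lambda_\ell(0)+p(p-1)$. By Lemma~\ref{lambda}, $h(\nu)\leq s+\frac{j-1}2$. Consider
$$S=\sum_{x\in V}\mu(x)^2\nu(x).$$
There are three kinds of terms.

Case I. $x\notin W$. Here $p\mid\mu(x)$, so the term is divisible by $p^2$.

Case II. $x\in W$ and $x\neq0$. Here $\nu(x)=0$ by Lemma~\ref{rigid}.

Case III. $x=0$. Here $\mu(0)$ is a unit and $\nu(0)=p(p-1)$.

Therefore $v_p(S)=1$. On the other hand, Lemma~\ref{height} gives
$$v_p(S)\geq(\rho-2)-p(p-1)(t-1)-s-\frac{j-1}{2}.$$
This proves (\ref{precise}). Substituting the value of $t$, we obtain
$$\rho-s\leq\frac{p(p-1)^2+1}{2}\,(j+2)\leq\frac{p^3}{2}\,(j+2),$$
which is the second assertion.
\end{proof}

If the largest cyclic factor occurs at least three times, we can bound $\rho$ itself instead of $\rho-s$.

\begin{theorem}\label{three}
Suppose that $\rho\geq3$ and $e_3=s$. Then either $m\geq6s-1$ or
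$$m\geq4s-2+\frac{2\rho}{p^4}.$$
\end{theorem}

\begin{proof}
Assume $m\leq6s-3$. Take $A\cong C_{p^s}^3$, and let $V$ be a complement of $Z$ in $G[p]$. By Lemma~\ref{socle}(4), $\phi_0$ has degree at most $\frac32(p-1)$.

Suppose that $0\neq x\in V$ and that $\theta=\phi_x-\phi_0$ has degree at most $p-1$. Then $\theta(\theta+2\phi_0)$ has degree at most $\frac52(p-1)$, so its sum over $Z$ is divisible by $p$. But this sum equals
$$\sum_{z}\phi_x(z)^2-\sum_z\phi_0(z)^2=p^3-(p^3-1)=1.$$
So no such $x$ exists.

Thus the coefficients of the monomials of degree at least $p$ in $\phi_x-\phi_0$ have $x=0$ as their only common zero in $V$. There are fewer than $p^3$ of them, and each has degree at most $t-1$ by Lemma~\ref{low}. Proposition~\ref{poly}(3) gives $\rho-3\leq p^3(t-1)$. Hence $\rho\leq p^3t\leq\frac12p^4(j+2)$.
\end{proof}

For $p=3$ a direct argument gives a better constant than Theorem~\ref{main}.

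\begin{theorem}\label{ternary}
If $p=3$, then $\rho\leq s+2j+4+\max\{j,0\}$.
\end{theorem}

\begin{proof}
Take $A$, $Z$ and $V$ as in the proof of Theorem~\ref{main}. Let $\ell_0,\dots,\ell_3$ be pairwise independent linear forms on $Z$, and put
$$\sigma_i(x)=\tfrac12\lambda_{\ell_i}(x),\qquad \Pi(x)=\sigma_0(x)\sigma_1(x)\sigma_2(x)\sigma_3(x).$$

For $x\in V$, the odd part $o_x(z)=\frac12(\phi_x(z)-\phi_x(-z))$ takes values in $\{0,\pm1\}$. Its sum over the line $\ell_i=c$ is $\sigma_i(x)\eta(c)$. Let $b$ be the number of pairs $\{z,-z\}$ on which $o_x$ is nonzero. Then (\ref{lines}) gives $\sum_i\sigma_i(x)^2=3b$.

Case I. $b\leq3$. None of $0,3,6,9$ is a sum of four positive squares, so $\Pi(x)=0$.

Case II. $b=4$. The $\sigma_i(x)$ are odd and their squares sum to $12$, so $\Pi(x)=\pm3$. Moreover $\sum_z\phi_x(z)=f(x)$. This case occurs for $x=0$.

Let $u(x)=\sum_{y\in A}f(x+y)$. By Lemma~\ref{socle}, $h(u)\leq\frac j2$ and $u(x)\equiv\sum_z\phi_x(z)\pmod3$. So in Case II the integer $1-u(x)^2$ is divisible by $3$ exactly when $x\neq0$. It follows that
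\begin{equation}\label{nine}
\sum_{x\in V}(1-u(x)^2)\Pi(x)\equiv\pm3\pmod9.
\end{equation}

Since $\eta(\ell_i(z))\equiv\ell_i(z)\pmod 3$, Proposition~\ref{poly}(2) shows that $\sigma_i(x)$ is congruent modulo $3$ to a fixed linear combination of the coefficients of monomials of degree at least $3$ in $\phi_x$. By Lemma~\ref{low}, $\sigma_i$ has degree at most $t-1=j+1$. By Lemmas~\ref{height}(4) and~\ref{lambda}, we can write $\sigma_i=c_i+3d_i$, where $c_i$ and $d_i$ are $\Z_3$-valued and
$$h(c_i)\leq\frac{j+1}{2},\qquad h(d_i)\leq s+\frac{j+1}2.$$
Modulo $9$, the function $\Pi$ is congruent to
$$c_0c_1c_2c_3+3\sum_{i}d_i\prod_{l\neq i}c_l,$$
which has height at most $s+2j+1$. Also $h(1-u^2)\leq\max\{j,0\}$. Now (\ref{nine}) and Lemma~\ref{height}(2) give
$$1\geq(\rho-2)-(s+2j+1)-\max\{j,0\},$$
as required.
\end{proof}

\section{Infinite families of groups without Paley type sets}

We apply the results of Section 3 to groups whose cyclic factors have only two different orders.

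\begin{corollary}\label{family}
Let $G=C_{p^s}^{\,r}\times C_p^{\,k}$ have order $p^m$, where $s\geq2$ and $r\geq1$. If $G$ contains a Paley type set, then
$$m\geq\Big(4+\frac{2}{p^4}\Big)s-2.$$
If $r=2$, then $p^4$ may be replaced by $p^3$. If $r=2$ and $p=3$, then $m\geq\frac92s-1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{inv4} we have $r\geq2$ and $m\geq4s-1$, and we have $m\geq6s-1$ when $r\geq4$. If $r=3$, then $\rho=m-3s+3>s$, and Theorem~\ref{three} applies. If $r=2$, then $\rho-s=m-3s+2>s$, and Theorem~\ref{main} applies.

Finally let $r=2$ and $p=3$, so that $\rho=2s+j+2$. For $j=-1$, Theorem~\ref{ternary} gives $s\leq1$, which is excluded. For $j\geq1$ it gives $s\leq2j+2$, that is, $m\geq\frac92s-1$.
\end{proof}

\noindent{\bf Example 4.1.} Let $G=C_{3^s}^{\,2}\times C_3^{\,k}$ with $s\geq2$ and $k$ odd. The bound (\ref{cxs}) allows every $k\geq2s-1$. By Corollary~\ref{family}, $G$ has no skew Hadamard difference set when
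$$2s-1\leq k<\tfrac52s-1.$$
For example, $C_{243}^{\,2}\times C_3^{\,11}$ has none, although (\ref{cxs}) holds strictly for this group. For $s=100$, the least value of $k$ not excluded rises from $199$ to $249$.

\vspace{0.1in}

\noindent{\bf Example 4.2.} Let $G=C_{7^s}^{\,2}\times C_7^{\,k}$ with $s\geq 2$ and $k$ odd. Here $j=k-2s$, $\rho=k+2$ and $t=3(j+2)$, so (\ref{precise}) reads $2s\leq251j+421$. Hence $G$ has no skew Hadamard difference set when
$$k<2s+\frac{2s-421}{251}.$$
The number of groups excluded beyond (\ref{cxs}) again grows linearly with $s$.

\vspace{0.1in}

These results leave Conjecture~\ref{conj} open. Theorem~\ref{main} adds nothing to (\ref{cxs}) when $\rho\leq s$, and for large $p$ it gives new information only when $s$ is large. None of our bounds excludes $C_{p^2}^{\,2}\times C_p^{\,k}$ for odd $k\geq5$.

\begin{thebibliography}{99}

\bibitem{ax} J. Ax, Zeroes of polynomials over finite fields, {\it Amer. J. Math.} {\bf 86} (1964), 255--261.

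\bibitem{cm} P. Camion, H. B. Mann, Antisymmetric difference sets, {\it J. Number Theory} {\bf 4} (1972), 266--268.

\bibitem{cxs} Y. Q. Chen, Q. Xiang, and S. K. Sehgal, An exponent bound on skew Hadamard abelian difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 313--317.

\bibitem{davis} J. A. Davis, Partial difference sets in $p$-groups, {\it Arch. Math.} {\bf 63} (1994), 103--110.

\bibitem{dy} C. Ding, J. Yuan, A family of skew Hadamard difference sets, {\it J. Combin. Theory} (A) {\bf 113} (2006), 1526--1535.

\bibitem{eklo} R. Egan, I. S. Kotsireas, S. London, and P. \'O Cath\'ain, Recent progress in the construction of Hadamard matrices, arXiv:2610.27175.

\bibitem{fx} T. Feng, Q. Xiang, Cyclotomic constructions of skew Hadamard difference sets, {\it J. Combin. Theory} (A) {\bf 119} (2012), 245--256.

\bibitem{garcia} V. A. Garcia, On the non-existence of skew-Hadamard difference sets in certain non-abelian groups, arXiv:2606.13536.

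\bibitem{johnsen} E. C. Johnsen, Skew-Hadamard abelian group difference sets, {\it J. Algebra} {\bf 4} (1966), 388--402.

\bibitem{kr} T. Kaufman, D. Ron, Testing polynomials over general fields, {\it SIAM J. Comput.} {\bf 36} (2006), 779--802.

\bibitem{lm} K. H. Leung, S. L. Ma, Partial difference sets with Paley parameters, {\it Bull. London Math. Soc.} {\bf 27} (1995), 553--564.

\bibitem{ln} R. Lidl, H. Niederreiter, {\it Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{ma} S. L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.

\bibitem{muz} M. Muzychuk, On skew Hadamard difference sets, arXiv:1012.2089.

\bibitem{paley} R. E. A. C. Paley, On orthogonal matrices, {\it J. Math. Phys.} {\bf 12} (1933), 311--320.

\bibitem{sl} C. Salazar-Lazaro, Generalized skew Hadamard difference sets, arXiv:1405.0045.

\end{thebibliography}
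\end{document}
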